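\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\epsilon}

\title[Sharp thresholds for complex potentials]{Sharp stability thresholds for a wave equation with trapping and a complex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andersson, Blue and Nicolas proved an energy bound and a Morawetz estimate for a wave equation with a trapping potential $V(N-\Delta_\omega)$ and an imaginary potential $i\eps W$, when $N$ is large and $\eps$ is small. We show that for all $N,\eps>0$ each estimate is equivalent to mode stability. For large $N$ the transition to instability occurs at $\eps|W(0)|\sim\sqrt N$. We also find the optimal loss in the Morawetz estimate, and we determine how degenerate the trapping may be. The critical profile is $V=1-e^{-\gamma/x^2}$, for which the threshold is $\eps\gamma|W(0)|=\pi^3/4$.
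\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem for
\begin{equation}\label{eq}
\left(-\partial_t^2+\partial_x^2+V(\Delta_\omega-N)+i\eps W\right)u=0
\end{equation}
on $(t,x,\omega)\in M=\R\times\R\times S^2$. The constants $N,\eps>0$ are arbitrary, and $W=W(x,\omega)$ is real, bounded, measurable and compactly supported. Andersson, Blue and Nicolas \cite{ABN} treated $V=1/(1+x^2)$, with $N$ large and $\eps$ small.

We allow any even $V\in C^2(\R)$ with the following properties, in which $v=1-V$:
\begin{itemize}
\item $V(0)=1$, $0<V<1$ elsewhere, and $\log v$ is concave on $(0,\infty)$;
\item $V\to0$ at infinity, and $-V'\approx x^{-3}$, $|V''|\lesssim x^{-4}$ for $x\ge1$;
\item the limit $\displaystyle\gamma=\lim_{x\to0^+}\frac{x^3v'(x)}{2v(x)}\in[0,\infty]$ exists.
\end{itemize}
The profiles $(1+x^{2m})^{-1/m}$, $m=1,2,\dots$, have $\gamma=0$. The profile $1-e^{-\gamma/x^2}$ has the indicated $\gamma$, and $1-e^{-x^{-2}-x^{-4}}$ has $\gamma=\infty$.

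A \emph{mode} is a nonzero solution $e^{-i\tau t}\Phi(x,\omega)$, with $\tau\ne0$, $\Im\tau\ge0$ and $\Phi\in L^2_{\rm loc}$, such that each spherical harmonic coefficient of $\Phi$ has the form $(c_\pm+o(1))e^{\pm i\tau x}$ as $x\to\pm\infty$. It is \emph{growing} if $\Im\tau>0$. Put $w=\lim_{r\to0}\|W\|_{L^\infty(|x|<r)}$ and
\[
E(t)=\frac12\int_{\{t\}\times\R\times S^2}|\partial_tu|^2+|\partial_xu|^2+V\left(|\nabla_\omega u|^2+N|u|^2\right).
\]

\begin{theorem}\label{main}
\textup{(a)} Suppose that $\gamma<\infty$ and $\eps\gamma w<\pi^3/4$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a $C$ such that every finite energy solution has $E(t)\le CE(0)$ for all $t\in\R$.
\item[(ii)] There is a $C$ such that every finite energy solution satisfies
\begin{equation}\label{mor}
\int_M\frac{|\partial_xu|^2}{1+x^2}+|xV'|\left(|\partial_tu|^2+\frac{|\nabla_\omega u|^2}{1+|x|}\right)+\frac{|u|^2}{1+|x|^3}\le CE(0).
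\end{equation}
\item[(iii)] There are no modes.
\end{enumerate}
They hold for all sufficiently large $N$. For each fixed $N>0$, they hold for all sufficiently small $\eps$.

\textup{(b)} Suppose that $W=W(x)$ is continuous at $0$, $W(0)\ne0$, and $\eps\gamma|W(0)|>\pi^3/4$. Then, for every $N$, each spherical harmonic of sufficiently high degree carries a growing mode, and both \textup{(i)} and \textup{(ii)} fail.
\end{theorem}

For the equation of \cite{ABN}, the hypothesis of (a) is empty and \eqref{mor} is their Morawetz estimate. In this case we can say more.

\begin{theorem}\label{second}
Let $V=1/(1+x^2)$.

\textup{(a)} Let $W=W(x)\in C_c^2(\R)$, $W(0)\neq0$ and $0<\delta<1$. For $N\ge N_0(W,\delta)$, there are no modes if $\eps|W(0)|\le(1-\delta)\sqrt N$, and there is a growing mode if $\eps|W(0)|\ge(1+\delta)\sqrt N$.

\textup{(b)} Let $N,\eps,W$ be such that there are no modes. For bounded nondecreasing $\rho\ge0$, the estimate
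\begin{equation}\label{dini}
\int_{M\cap\{|x|<1\}}\rho(|x|)\left(|\partial_tu|^2+|\nabla_\omega u|^2\right)\le CE(0)
\end{equation}
holds if and only if $\int_0^1\rho(x)\,dx/x<\infty$. Also, with $\hat u$ the Fourier transform in $t$,
\begin{equation}\label{log}
\int_\R\frac{\tau^2}{\log(2+|\tau|)}\|\hat u(\tau)\|_{L^2(|x|<1)}^2\,d\tau+\int_M\frac{|u||\partial_tu|}{1+|x|^3}\le CE(0).
\end{equation}
The logarithm cannot be replaced by a continuous function that is at least $1$ and is $o(\log|\tau|)$.
\end{theorem}

The instability in Theorem \ref{main}(b) occurs although the trapped rays are dynamically unstable. Near the top of a very flat barrier, a wave sees a plateau of half-length $L$, which ends in a drop over a much shorter distance $s$. The drop reflects almost all of the wave. The least damped state of this cavity has a squared frequency with imaginary part about $-\pi^3s/(2L^3)$, which tends to $-\pi^3/(4\gamma)$ at high angular frequency. The potential $i\eps W$ shifts this by $\pm\eps|W(0)|$.

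Equation \eqref{eq} was introduced as a model for the spin weight zero equations on the Kerr spacetime; see \cite{AB} for the subsequent treatment of the Maxwell field. The estimates in \cite{ABN} give the weight $\rho=x^2$ in \eqref{dini} and the power $|\tau|^{6/5}$ in \eqref{log}. It is remarked there that the method of \cite{BS} gives any power below $2$. For $W=0$ and nondegenerate trapping, logarithmic losses are known to be sufficient \cite{MMTT} and necessary \cite{BBR}. Theorem \ref{second}(b) is proved by comparison with that case. The threshold in Theorem \ref{second}(a) reflects the known position of barrier-top resonances \cite{BCD,Sj}.

Metcalfe, Sterbenz and Tataru \cite{MST} characterised local energy decay by the absence of eigenvalues and resonances on nontrapping backgrounds. On Kerr, where the trapping is normally hyperbolic, Holzegel and Kauffman \cite{HK} treated small first order terms with a loss of derivatives. Hintz \cite{Hi} proved weighted spacetime estimates for a large class of equations there under an assumption of mode stability.

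Finitely degenerate trapping, without a complex potential, was analysed in \cite{CW,BCMP}. For infinitely degenerate maxima in a Gevrey-type class, Christianson \cite{Ch} bounded the cutoff resolvent by an arbitrarily small positive power of the frequency. He asked, for a microlocal form of this estimate, whether the loss can be removed. For the cutoff resolvent itself we obtain, for every $\gamma\in[0,\infty]$ and $R\geq2$,
\begin{equation}\label{limit}
\lim_{\lambda\to\infty}\ \sup_{\tau>0}\left\|1_{|x|\le R}\left(-\partial_x^2+\lambda^2V-(\tau+i0)^2\right)^{-1}1_{|x|\le R}\right\|=\frac{4\gamma}{\pi^3}.
\end{equation}
Thus, in our class, the loss can be removed exactly when $\gamma<\infty$.

We pass from resolvent bounds to the evolution by Kato's method of smooth perturbations \cite{Ka}; see \cite{DA} for its wave equation form. As in \cite{ABN}, the energy estimate is closed with half a time derivative of $u$. The treatment of real modes adapts an observation in \cite{MST}. We do not decide the case $\eps\gamma w=\pi^3/4$, and the sharpness statements in Theorems \ref{main}(b) and \ref{second}(a) concern only $W$ independent of $\omega$.

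We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ when $A\lesssim B\lesssim A$. Constants may depend on the equation, but not on the solution or on the frequencies. Unlabelled norms are $L^2$ norms or $L^2$ operator norms. We fix a large $R\ge2$ such that $K=\{|x|\le R\}$ contains the support of $W$.

\section{A short-time energy estimate}

Let $H=-\partial_x^2+V(N-\Delta_\omega)$, so that \eqref{eq} reads $\partial_t^2u+Hu=i\eps Wu$. The equation is invariant under $t\mapsto-t$. By density, it suffices to prove estimates for smooth, compactly supported data. Since $N>0$, we have $\|1_Ku\|^2\lesssim E$. Hence
\begin{equation}\label{en}
E'(t)=-\eps\Im\int Wu\,\partial_t\bar u,\qquad E(t)\le e^{C|t-t'|}E(t').
\end{equation}

A \emph{free wave} is a solution of the equation with $W=0$. We write $\cG$ for the retarded inverse of $\partial_t^2+H$. With $\hat F(\tau)=\int e^{i\tau t}F\,dt$, the operator $\cG$ becomes $\cR(\tau)=(H-\tau^2)^{-1}$, $\Im\tau>0$.

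\section{A conditional Morawetz estimate}

Following \cite{ABN}, multiply the equation by $f\partial_x\bar u+g\bar u$, where
\[
f=\arctan x,\qquad g=\tfrac12f'-b,\qquad b=\delta|xV'|.
\]
Integrate the real part over a slab $t_1\le t\le t_2$. Since $g^2\lesssim V$, the boundary terms are $O(E(t_1)+E(t_2))$. The bulk terms are
\begin{multline*}
b|\partial_tu|^2+(f'-b)|\partial_xu|^2+\left(-\tfrac12fV'-bV\right)\left(|\nabla_\omega u|^2+N|u|^2\right)\\
+g'\Re(\bar u\partial_xu)-\Re\left(i\eps Wu(f\partial_x\bar u+g\bar u)\right).
\end{multline*}
For small $\delta$, the second and third coefficients are comparable to $(1+x^2)^{-1}$ and $|xV'|/(1+|x|)$. Since $|g'|\lesssim(1+|x|)^{-3}$, the second line is bounded by a small multiple of $|\partial_xu|^2/(1+x^2)$ plus $C|u|^2/(1+x^4)$. If $R$ is large, the latter term is absorbed outside $K$ by the term containing $N$. Therefore the integral in \eqref{mor}, taken over the slab, is at most
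\begin{equation}\label{cond}
C\left(E(t_1)+E(t_2)+\int_{t_1}^{t_2}\|1_Ku\|^2dt\right).
\end{equation}

\section{Estimates at fixed frequency}

On spherical harmonics of degree $\ell$, the operator $H$ acts as $H_\lambda=-\partial_x^2+\lambda^2V$, with $\lambda^2=N+\ell(\ell+1)$. We treat $\lambda\ge\sqrt N$ as a continuous parameter and write $\cR_\lambda$ for the resolvent. Separating even and odd functions, we work on $x\ge0$ with a Neumann or Dirichlet condition at $0$.

The function $s=v/v'$ is positive and nondecreasing. Also $s(0^+)=0$, because $\int_0^1dx/s=\infty$.

\subsection{The outgoing solution}

For $\tau>0$, let
\[
q=\tau^2-\lambda^2V,\qquad k=\sqrt q,\qquad\mu=\tau^2-\lambda^2.
\]
Let $j$ be the solution of $j''+qj=0$ that is asymptotic to $\tau^{-1/2}e^{i\tau x}$. Then $\Im(\bar jj')=1$, so $|j||j'|\ge1$.

Let $x_0\ge0$ be the zero of $q_0=\min(\tau,\lambda)^2-\lambda^2V$. On $(x_0,\infty)$, the function
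\[
\beta_0=\frac{q_0'}{2q_0^{3/2}}=\frac1{2s}\cdot\frac{v}{v-v(x_0)}\cdot\frac1{\sqrt{q_0}}
\]
decreases from $\infty$ to $0$. Define $x_1$ by $\beta_0(x_1)=1$, and put
\[
\kappa=\sqrt{q_0(x_1)},\qquad d=x_1-x_0,\qquad B=\kappa^{-1}+d+d^2/s(x_1).
\]
Concavity gives $v(x_0)/v(x_1)\le e^{-d/s(x_1)}$. Since $2\kappa=q_0'(x_1)/q_0(x_1)$, it follows that
\begin{equation}\label{kappa}
2\kappa^3=\lambda^2v'(x_1),\qquad\frac1{s(x_1)}\le2\kappa\le\frac1{s(x_1)}+\frac1d.
\end{equation}
Moreover $x_1\lesssim1+x_0$. Indeed, if $X=\max(1,x_0)$ and $x_1\ge2X$, then $\kappa^2\ge q_0(2X)\gtrsim\lambda^2X^{-2}$, whereas $\kappa\approx\lambda^{2/3}/x_1$.

\begin{lemma}\label{wkb}
For $x\ge x_1$,
\begin{equation}\label{wkb1}
k|j|^2\approx1\approx|j'|^2/k,\qquad k|j|^2+|j'|^2/k-2=|j'-ikj|^2/k=O(\beta_0).
\end{equation}
For $x_0\le x\le x_1$,
\begin{equation}\label{wkb2}
|j'|^2+q|j|^2\lesssim k(x_1),\qquad|j|^2\lesssim B.
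\end{equation}
\end{lemma}

\begin{proof}
The function $\beta=k'/k^2=\beta_0(q_0/q)^{3/2}$ is the product of $\beta_0$ and a nondecreasing function with values in $[0,1]$. Its variation on $[x,\infty)$ is therefore at most $2\beta_0(x)$. Let $e=k|j|^2+|j'|^2/k$ and $\mathcal E=e+\beta\Re(\bar jj')$. For $x\ge x_1$ we have $|\mathcal E-e|\le\beta_0e/2$, and differentiation gives $\mathcal E'=\beta'\Re(\bar jj')$. Thus $|\mathcal E'|\le|\beta'|\mathcal E$. As $\mathcal E\to2$ at infinity, $e=2+O(\beta_0)$. Together with $\Im(\bar jj')=1$, this proves \eqref{wkb1}.

The first bound in \eqref{wkb2} follows from $(|j'|^2+q|j|^2)'=q'|j|^2\ge0$. If $\mu\ge\kappa^2$, then $k\approx k(x_1)$ on $[0,x_1]$, and $|j|^2\lesssim1/\kappa$. Otherwise $k(x_1)\approx\kappa$, and integrating $j'$ gives $|j|^2\lesssim\kappa^{-1}+d^2\kappa\lesssim B$.
\end{proof}

\subsection{The Green function}

Let $\varphi_0$ be a nonzero real solution satisfying the boundary condition, and put $\varphi=\varphi_0/(j\varphi_0'-j'\varphi_0)$. The kernel of the outgoing resolvent is $G(x,y)=j(\max(x,y))\,\varphi(\min(x,y))$. Using $\Im(\bar jj')=1$, one finds
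\begin{equation}\label{green0}
|\varphi|\le|j|,\qquad\Im G(x,y)=\varphi(x)\overline{\varphi(y)}.
\end{equation}

Suppose $x_0>0$. On $[0,x_0]$, where $q\le0$, the function $h=\varphi_0/\varphi_0(x_0)$ is nonnegative, nondecreasing and convex. Let $G_0\ge0$ be the Green function of this interval with a Dirichlet condition added at $x_0$, extended by zero. For $x,y\le x_0$ we have $G=G_0+G(x_0,x_0)h(x)h(y)$. Set $\psi=|j|$ on $[x_0,\infty)$ and $\psi=|j(x_0)|h$ on $[0,x_0]$. If $x_0=0$, set $\psi=|j|$ and $G_0=0$. In both cases,
\begin{equation}\label{green}
|G(x,y)|\le\psi(x)\psi(y)+G_0(x,y),\qquad|\varphi|\le\psi,\qquad\psi^2\lesssim B.
\end{equation}
We estimate $G_0$ through the quadratic form $\int_0^{x_0}|f'|^2+|q||f|^2$, with $f(x_0)=0$.

\emph{The case $x_0\ge R+2$.} Here $\tau\approx\lambda/x_0$. Since $d\lesssim s(x_1)$, \eqref{kappa} gives $B\lesssim\kappa^{-1}\lesssim x_0$. On $[0,R+1]$ we have $|q|\gtrsim\lambda^2$. So $h'(R+1)\gtrsim\lambda^2h(R)$, and convexity gives $h(R)\lesssim\lambda^{-2}x_0^{-1}$. The same lower bound on $|q|$ gives $\|1_KG_01_K\|\lesssim\lambda^{-2}$, and $G_0(x,y)\le G_0(y,y)\lesssim1$ for $y\in K$. Hence
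\begin{equation}\label{low}
\psi^2\lesssim\tau\lambda^{-5}\ \text{on }K,\qquad\|1_KG1_K\|\lesssim\lambda^{-2},\qquad\sup_{x\ge0,\,y\in K}|G(x,y)|\lesssim1.
\end{equation}

\emph{The case $x_0\le R+2$.} Here $\tau\gtrsim\lambda$ and $x_1\lesssim1$. If $\lambda$ stays bounded, then $\kappa\approx1$ and $B\lesssim1$, so $G$ is bounded. For any $r>0$, Poincar\'e's inequality on $[x_0-r,x_0]$ gives
\begin{equation}\label{G0}
\|G_0\|\lesssim r^2+\Big(\min_{[0,x_0-r]}|q|\Big)^{-1},
\end{equation}
where the last term is omitted if $x_0\le r$. Thus $\|G_0\|\to0$ uniformly as $\lambda\to\infty$.

\subsection{The cavity at a flat maximum}

In this subsection $\gamma>0$ and $\lambda\to\infty$. Let $L$ and $j_*$ be $x_1$ and $j$ for $\tau=\lambda$, and put $s_*=s(L)$. Then $2\lambda s_*\sqrt{v(L)}=1$, so $L\to0$, $L^3/s_*\to2\gamma$, and $s_*=O(L^3)$. By concavity,
\begin{equation}\label{wall}
\lambda^2v(x)\le(2s_*)^{-2}e^{(x-L)/s_*}.
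\end{equation}

\begin{lemma}\label{cavity}
There is a complex number $\Lambda=L+O(s_*)$, with $\Im\Lambda=(\pi+o(1))s_*$ if $\gamma<\infty$, that has the following property. Fix a bounded function $Q(x)$, supported in $[0,R]$ and continuous at $0$. Let $\Im z\ge0$, $|z|\le CL^{-2}$ and $p^2=z+Q(0)$. The outgoing solution of
\[
y''+(\lambda^2v+z+Q)y=0,
\]
with frequency $\tau=\sqrt{\lambda^2+z}$, can be normalised holomorphically in $z$ so that, uniformly,
\begin{equation}\label{cav}
\begin{aligned}
y(x)&=p^{-1}\sin(p(L-x))+o(L)\qquad(0\le x\le L),\\
y'(0)&=-(1+o(1))\cos(p\Lambda)+o(L^2).
\end{aligned}
\end{equation}
If $Q=0$ and $z$ is real, then $|j|^2=(1+o(1))|y|^2/\Im\Lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: the solution for $z=Q=0$.} Put $n(x)=s_*+L-x$. Lemma \ref{wkb} gives $|j_*'|\lesssim s_*^{-1/2}$ and $|j_*|\lesssim s_*^{-1/2}n$ on $[0,L]$. By \eqref{wall},
\begin{equation}\label{tail}
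|j_*'(L-\xi s_*)-j_*'(0)|\lesssim s_*^{-1/2}(1+\xi)e^{-\xi}.
\end{equation}
Take $\xi$ to be a large constant and use $|j_*||j_*'|\ge1$. This gives $|j_*'(0)|\approx s_*^{-1/2}$. Define $U=-j_*/j_*'(0)$ and $\Lambda=U(0)$. Then $\Im\Lambda=|j_*'(0)|^{-2}$, and the equation gives
\begin{equation}\label{moments}
U'(L)+\int_0^L\lambda^2vU=-1,\qquad U(L)+\int_0^L(L-x)\lambda^2vU=\Lambda-L.
\end{equation}
In particular $\Lambda-L=O(s_*)$.

Suppose $\gamma<\infty$. Then $s(x)\sim x^3/(2\gamma)$, so locally uniformly in $\xi$,
\[
(2s_*\lambda)^2v(L+2s_*\xi)\to e^{2\xi},\qquad\beta_0(L+2s_*\xi)\to e^{-\xi}.
\]
By \eqref{wkb1}, every subsequential limit $Y$ of $(2s_*)^{-1/2}j_*(L+2s_*\xi)$ satisfies
\[
Y''+e^{2\xi}Y=0,\qquad\Im(\bar YY')=1,\qquad Y'-ie^\xi Y=O(1)\ \text{ as }\xi\to\infty.
\]
Up to a phase, $Y$ is therefore the Hankel function $\sqrt{\pi/2}\,H_0^{(1)}(e^\xi)$. This has $|Y'(-\infty)|^2=2/\pi$. With \eqref{tail}, we obtain $\Im\Lambda=(\pi+o(1))s_*$.

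\emph{Step 2: the region $x\ge L$.} Let $m(z)=y'(R)/y(R)$, which does not depend on $Q$, and let $k_R=\lambda\sqrt{v(R)}$. For $\Im z>0$ we have $\Im m>0$, so $(m-ik_R)/(m+ik_R)$ is holomorphic and bounded by $1$. For small $\eta$ and real $|z|\le\eta\lambda^2$, this function is $O(\eta)+o(1)$ by \eqref{wkb1}. Since $L^{-2}=o(\lambda^2)$, the Poisson formula shows that $m=ik_R(1+o(1))$ for the $z$ in the lemma.

Normalise by $y(R)=U(R)$, so that $y'(R)=(1+o(1))U'(R)$. The last assertion of the lemma now follows from \eqref{wkb1} at $x=R$. On $[L,R]$, vary constants in the basis $j_*,\bar j_*$. Since
\[
\int_L^R(|z|+|Q|)|j_*|^2\lesssim s_*L^{-2}\to0,
\]
we obtain $y(L)=U(L)+o(s_*)$ and $y'(L)=U'(L)+o(1)$.

\emph{Step 3: the region $x\le L$.} We have
\[
y(x)=y(L)-(L-x)y'(L)-\int_x^L(x'-x)(\lambda^2v+z+Q)y\,dx',
\]
and $\int_0^Ln(\lambda^2v+|z|+|Q|)=O(1)$. Gronwall's inequality gives $|y|\lesssim n$ on $[0,L]$. It also gives $y-U=o(n)$ where $L-x\le\sqrt{s_*L}$, since the integral of $n(|z|+|Q|)$ over that interval tends to zero. In view of \eqref{wall}, the identities \eqref{moments} then hold for $y$, with errors $o(1)$ and $o(s_*)$ respectively.

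If $c''+p^2c=0$, then
\begin{equation}\label{wr}
(y'c-yc')(x)=(y'c-yc')(L)+\int_x^L(\lambda^2v+Q-Q(0))yc.
\end{equation}
First take $x=0$ and $c(x')=\cos px'$. The term with $Q-Q(0)$ is $o(L^2)$. In the term with $\lambda^2v$, replace $c$ by its linear Taylor polynomial at $L$. The error is $O(s_*^2/L^2)=o(L^2)$. Thus
\[
y'(0)=-(1+o(1))\cos pL+(\Lambda-L+o(s_*))\,p\sin pL+o(L^2),
\]
which is the second line of \eqref{cav}.

Next take $c(x')=p^{-1}\sin(p(x'-x))$, and use $c(x')=c(L)+O(L-x')$. Then \eqref{wr} gives
\[
-y(x)=c(L)\left(y'(L)+\int_x^L\lambda^2vy\right)+o(L).
\]
The bracket is $-1+o(1)$ if $L-x\ge\sqrt{s_*L}$. For the remaining $x$, both $y(x)$ and $c(L)$ are $o(L)$.
\end{proof}

\subsection{The resolvent bound}

\begin{proposition}\label{res}
For each $\lambda$, the operator $1_K\cR_\lambda(\tau)1_K$ extends continuously to $\Im\tau\ge0$ in the Hilbert--Schmidt norm, and tends to zero as $|\tau|\to\infty$. If $\gamma<\infty$, then
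\begin{equation}\label{unif}
\|1_K\cR_\lambda(\tau)1_K\|\lesssim1\quad(\Im\tau\ge0),\qquad\int_0^R|\varphi|^2\lesssim\min(1,\tau)\quad(\tau>0).
\end{equation}
Moreover, if $\gamma<\infty$ and $a(x)\ge0$ is even, bounded, supported in $K$ and continuous at $0$, then
\begin{equation}\label{sharp}
\limsup_{\lambda\to\infty}\ \sup_{\Im\tau\ge0}\|a\cR_\lambda(\tau)a\|\le\frac{4\gamma}{\pi^3}a(0)^2.
\end{equation}
\end{proposition}

\begin{proof}
Since $V\in L^1$, the standard construction of Jost solutions shows that $G$ is continuous on $\{\Im\tau\ge0\}\setminus\{0\}$ and is $O(|\tau|^{-1})$ for large $|\tau|$. For negative $\tau$ we have $G(\tau)=\overline{G(-\tau)}$.

For $f\in H^{-1}$, the functions $\tau\langle\cR_\lambda(\tau)f,f\rangle$ and $-1/\tau$ have nonnegative imaginary part in the upper half plane. Such functions lie in the Smirnov class, which is an algebra. A function in this class obeys any constant bound satisfied by its boundary values \cite[Chapters 2--3]{Du}. By polarisation, bounds for $|G(x,y)|$ or $\|aGa\|$ that hold for all $\tau>0$ therefore hold for $\Im\tau>0$.

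In particular, for fixed $\lambda$, $G(x,y)$ is bounded uniformly in $\tau$, $x\ge0$ and $y\in K$. Any limit of $G(\cdot,y)$ as $\tau\to0$ is a bounded solution of $H_\lambda g=\delta_y$ satisfying the boundary condition. Such a solution is unique, because $\varphi_0$ is unbounded when $\tau=0$. This proves continuity at $0$.

To prove \eqref{sharp}, take sequences $\lambda\to\infty$ and $\tau>0$, passing to subsequences as needed. By \eqref{low}, we may assume $x_0\le R+2$. Then $\|G_0\|\to0$, and $x_1$ has a finite limit. If the limit is positive, then $\kappa\approx\lambda^{2/3}$. Since $\kappa^2=\lambda^2(v(x_1)-v(x_0))$, we get $d\to0$. Thus $B\to0$ and $\|aGa\|\to0$.

Assume now that $x_1\to0$. Then $\kappa\to\infty$, and
\[
\int_{x_1}^R\psi^2\lesssim\kappa^{-1}\to0,\qquad\int_0^{x_1}\psi^2\lesssim x_1B\le o(1)+x_1^3/s(x_1).
\]
This settles the case $\gamma=0$. For $\gamma>0$, the second integral is bounded, and it remains to estimate $G$ on $[0,x_1]^2$. There are three cases.

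\emph{Case 1: $\mu\le-1$.} Write $s_1=s(x_1)$. If $d\le s_1$, then $B\to0$. Otherwise $\kappa\le1/s_1$, and
\[
e^{d/s_1}\le v(x_1)/v(x_0)=1+\kappa^2/|\mu|\le1+s_1^{-2}.
\]
Hence $d^2/s_1\le s_1\log^2(1+s_1^{-2})\to0$, and again $B\to0$.

\emph{Case 2: $\mu L^2\to\infty$.} Here $x_1=L$, and \eqref{wkb2} gives
\[
\int_0^L|j|^2\lesssim L\mu^{-1/2}+L/(s_*\mu)\to0.
\]

\emph{Case 3: $\mu L^2\to P^2$, a finite real number.} The bound $|G(x,y)|\le|j(x)||j(y)|$ and Lemma \ref{cavity}, with $Q=0$ and $z=\mu$, apply. They give $\int_0^L|j|^2=O(1)$, while $\int_L^R|j|^2\to0$ by Step 2 of that lemma. So we may work on $[0,L]^2$. Take the Cauchy data of $\varphi_0$ to be $(0,1)$ or $(1,0)$. Gronwall's inequality and \eqref{wall} give $|\varphi_0|\lesssim L$ in the Dirichlet case, and $|\varphi_0|\lesssim1$ in the Neumann case.

If $P^{-1}\sin P\ne0$ in the Dirichlet case, or $\cos P\ne0$ in the Neumann case, then \eqref{cav} gives $|G|\lesssim L$ on $[0,L]^2$. Otherwise $P$ is a nonzero integer multiple of $\pi/2$, and
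\[
\int_0^L|j|^2=\frac{1+o(1)}{\pi s_*}\cdot\frac{L^3}{2P^2}\longrightarrow\frac\gamma{\pi P^2}\le\frac{4\gamma}{\pi^3}.
\]
This proves \eqref{sharp}.

The first bound in \eqref{unif} follows from \eqref{sharp} and the estimates for bounded $\lambda$. The second follows from the first, \eqref{green0} and \eqref{low}.
\end{proof}

\section{Closing the estimates}

\subsection{Free waves}

By \eqref{green0}, the spectral measure of $H_\lambda$ on the half line has kernel $(2\tau/\pi)\varphi(x)\overline{\varphi(y)}\,d\tau$. A free wave in one harmonic and of one parity thus has the form
\[
u_0=\sum_\pm\int_0^\infty e^{\mp it\tau}\tau^{-1/2}g_\pm(\tau)\varphi(x,\tau)\,d\tau,\qquad E\approx\|g_+\|^2+\|g_-\|^2.
\]
By Plancherel's theorem in $t$, the best constant in $\int_M\rho(|x|)|m(|D_t|)u_0|^2\le CE$ for such waves is comparable to
\begin{equation}\label{kato}
\operatorname*{ess\,sup}_{\tau>0}\ \frac{|m(\tau)|^2}\tau\int_0^\infty\rho|\varphi|^2dx.
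\end{equation}
Write $H^\alpha_t=H^\alpha(\R_t;L^2(\R\times S^2))$. If $\gamma<\infty$, then \eqref{unif} shows that every free wave satisfies
\begin{equation}\label{free}
\|1_Ku_0\|_{H^{1/2}_t}^2\lesssim E.
\end{equation}

\subsection{The absence of modes implies the estimates}

Assume the hypothesis of Theorem \ref{main}(a). Let $A=|W|^{1/2}$ and
\[
T(\tau)=i\eps A\cR(\tau)A\operatorname{sgn}W.
\]
For $\tau\ne0$, the equation $g=T(\tau)g$ has a nonzero solution exactly when there is a mode of frequency $\tau$. The correspondence is $g=A\Phi$, $\Phi=i\eps\cR(\tau)A(\operatorname{sgn}W)g$.

At $\tau=0$ there is no nonzero solution. Indeed, with $\Phi$ so defined,
\[
\langle\Phi,W\Phi\rangle=i\eps\langle\cR(0)W\Phi,W\Phi\rangle.
\]
The left side is real, and $1_K\cR(0)1_K\ge0$. Both sides must vanish, so $1_K\Phi=0$.

Apply \eqref{sharp} with $a(x)=1_K\|A\|_{L^\infty(|x'|\le|x|)}$ for $x\ne0$, and $a(0)^2=w$. We obtain a $\lambda_0$, independent of $N$, such that the part $T_2$ of $T$ coming from harmonics with $\lambda>\lambda_0$ satisfies $\sup_\tau\|T_2\|<1$. If $N>\lambda_0^2$, then $T=T_2$. If $N$ is fixed and $\eps$ is small, then $\|T\|<1$ by \eqref{unif}. In both cases there are no modes, as the theorem claims.

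In general, $T_2$ is strongly continuous in $\tau$. The remainder $T_1=T-T_2$ is compact and norm continuous, and vanishes at infinity. The operator $(1-T_2)^{-1}T_1$ inherits these three properties. By the Fredholm alternative, (iii) therefore implies
\begin{equation}\label{inv}
\sup_{\Im\tau\ge0}\|(1-T(\tau))^{-1}\|<\infty.
\end{equation}

Let $\chi(t)$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Put
\[
u_1=\chi u-\cG(i\eps W\chi u).
\]
This function vanishes for $t\le0$. By \eqref{en}, it agrees for $t\ge1$ with a free wave of energy $O(E(0))$. Also, $1_Ku_1$ has norm $O(E(0)^{1/2})$ in $H^1((-\infty,2);L^2)$. Hence $\|1_Ku_1\|^2_{H_t^{1/2}}\lesssim E(0)$ by \eqref{free}. For large $\Im\tau$,
\[
A\widehat{\chi u}=(1-T)^{-1}A\hat u_1,\qquad1_K\widehat{\chi u}=1_K\hat u_1+i\eps1_K\cR W\widehat{\chi u}.
\]
By the Paley--Wiener theorem, a function supported in $t\ge0$ lies in $H_t^{1/2}$ exactly when $(\tau+i)^{1/2}$ times its transform lies in the Hardy space $H^2$ of the upper half plane. So \eqref{inv} and \eqref{unif} bound $1_K\chi u$ in $H_t^{1/2}$. Using time reversal and \eqref{en}, we conclude that
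\begin{equation}\label{half}
\|1_Ku\|_{H^{1/2}_t}^2\lesssim E(0).
\end{equation}

For $t_1\ge1$, let $\eta(t)$ rise from $0$ to $1$ on $[0,1]$, equal $1$ on $[1,t_1]$, and fall to $0$ on $[t_1,t_1+1]$, with $\eta'$ bounded independently of $t_1$. Multiplication by $\eta$ is uniformly bounded on $H_t^{1/2}$. Thus \eqref{en} and \eqref{half} give
\[
\left|\int\eta'E\,dt\right|=\eps\left|\Im\int_M\eta Wu\,\partial_t\bar u\right|\lesssim E(0).
\]
With the short-time bound, this yields $E(t_1)\lesssim E(0)$, which is (i). Then \eqref{cond} and \eqref{half} give (ii).

\subsection{Each estimate excludes modes}

A growing mode has finite energy and violates both (i) and (ii). Suppose that $\Phi$ is a mode with real $\tau\ne0$. Its harmonic coefficients satisfy $\Phi_n=\cR_\lambda(\tau)f_n$, where $f=i\eps W\Phi\in L^2$. The estimate \eqref{low} applies for all but finitely many $\lambda$, so $\sup|\Phi_n|\lesssim\|f_n\|$ uniformly in $n$. Outside $K$ we have
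\[
(|\Phi_n|^2)''\ge2|\Phi_n'|^2-2\tau^2|\Phi_n|^2.
\]
It follows that $\int_I|\Phi_n'|^2\lesssim\|f_n\|^2$ on unit intervals $I\subset\{|x|\ge R+1\}$.

Let $\theta(x)\geq0$ be smooth, zero for $|x|\le R+1$, and equal to $|x|$ for large $|x|$. For small $\sigma>0$, put $\tau_\sigma=\tau+i\sigma$ and $\Phi_\sigma=e^{-\sigma\theta}\Phi$. Then
\begin{align*}
F_\sigma&:=(H-i\eps W-\tau_\sigma^2)\Phi_\sigma\\
&=\sigma e^{-\sigma\theta}\left(2\theta'\partial_x\Phi-2i\tau\Phi+(\theta''+\sigma-\sigma\theta'^2)\Phi\right).
\end{align*}
Each harmonic contributes at most $C\sigma\|f_n\|^2$ to $\|F_\sigma\|^2$. Because it is outgoing, it contributes $o(\sigma)$. By dominated convergence, $\|F_\sigma\|=o(\sigma^{1/2})$.

Let $S(t)F$ be the solution of \eqref{eq} with data $(0,F)$. Duhamel's formula for $e^{-i\tau_\sigma t}\Phi_\sigma$ gives
\[
\Phi_\sigma=e^{i\tau_\sigma t_1}u(t_1)+\int_0^{t_1}e^{i\tau_\sigma t}S(t)F_\sigma\,dt,
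\]
where $u$ is a finite energy solution. The corresponding formula with $\partial_tu$ and $\partial_tS$ represents $-i\tau_\sigma\Phi_\sigma$. Let $t_1\to\infty$ along a suitable sequence.

Under (ii), we obtain $\|1_K\Phi\|\lesssim\sigma^{-1/2}\|F_\sigma\|\to0$. Hence $f=0$ and $\Phi=0$.

Under (i), we obtain $\|\Phi_\sigma\|\lesssim\sigma^{-1}\|F_\sigma\|=o(\sigma^{-1/2})$. All the amplitudes $c_\pm$ must then vanish, so $\Phi=0$ outside $K$. Unique continuation for elliptic equations with $C^2$ principal coefficients and a bounded potential \cite[Section 17.2]{Ho} gives $\Phi=0$.

This completes the proof of Theorem \ref{main}(a).

\subsection{Growing modes above the threshold}

Complex conjugation takes a mode for $(W,\tau)$ to a mode for $(-W,-\bar\tau)$. In Theorem \ref{main}(b) we may therefore assume $W(0)<0$. Let $y_\pm$ be the solutions given by Lemma \ref{cavity} for $Q(x)=i\eps W(\pm x)$. There is a mode with $\tau^2=\lambda^2+z$ if
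\[
D(z)=y_+'(0)y_-(0)+y_+(0)y_-'(0)
\]
vanishes. Put $z_*=\pi^2/(4\Lambda^2)-i\eps W(0)$. Then
\[
\Im z_*=\eps|W(0)|-\frac{\pi^2\Im\Lambda}{2L^3}+o(1)\longrightarrow\eps|W(0)|-\frac{\pi^3}{4\gamma}=:2\delta>0.
\]
This includes the case $\gamma=\infty$, in which $\Im\Lambda=O(s_*)=o(L^3)$.

On the disc $|z-z_*|\le\delta$, we can take $p\Lambda=\pi/2+\Lambda^2(z-z_*)/\pi+O(L^4)$. So \eqref{cav} gives
\[
D(z)=\frac{4L^3}{\pi^2}\left(z-z_*+o(1)\right).
\]
By Rouch\'e's theorem, $D$ has a zero in this disc for every large $\lambda$. This zero has $\Im z>0$, which proves Theorem \ref{main}(b).

We can now also prove \eqref{limit}. The upper bound is \eqref{sharp}. For the lower bound, let $\gamma>0$, $W=1_K$ and $\eps>\pi^3/(4\gamma)$. For every large $\lambda$, the growing mode just found forces $\sup_{\Im\tau>0}\|1_K\cR_\lambda1_K\|\ge1/\eps$. By the maximum principle, the same bound holds on the real axis.

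\section{Refinements for the nondegenerate profile}

From now on $V=1/(1+x^2)$, so $\gamma=0$.

\subsection{The range of $\eps$}

Let $W$ be as in Theorem \ref{second}(a). Consider a sequence $\lambda\to\infty$, with $\eps$ also varying, such that $\eps W(0)/\lambda\to\nu\in(-2,2)$. In this subsection, constants are uniform along the sequence. Put
\[
q=\lambda^2v+z+i\eps W,\qquad\tau^2=\lambda^2+z,\qquad\Im z\ge0,\quad\Re\tau\ge0.
\]

We use the Liouville--Green method \cite[Chapter 6]{Ol}. Suppose that $\Re q>0$ on $[X,\infty)$, and let $k=\sqrt q$ and $\Psi=k^{-1/2}(k^{-1/2})''$. The outgoing solution of $y''+qy=0$ is $y=k^{-1/2}e^{i\int k}g$, where
\[
g(x)=1+\frac1{2i}\int_x^\infty\left(1-e^{2i\int_x^{x'}k}\right)\Psi(x')g(x')\,dx'.
\]
For $x\ge X$, the exponential in the integrand is bounded by
\[
\mathcal A(x')=\exp\int_X^{x'}\eps|W|(\Re q)^{-1/2}.
\]
Iterating the integral equation gives
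\begin{equation}\label{LG}
\frac{y'(X)}{y(X)}=ik(X)(1+O(\mathcal I)),\qquad\mathcal I=\left|\frac{k'(X)}{k(X)^2}\right|+\int_X^\infty\mathcal A|\Psi|,
\end{equation}
provided $\mathcal I$ is small. The same applies on the negative half line.

Let $\xi_0$ be a large constant. We consider three cases, and in each we choose $X$ and a length $r$.
\begin{enumerate}
\item If $z=O(\lambda)$, take $X=r=\xi_0\lambda^{-1/2}$.
\item If $z$ is real and $z/\lambda\to\infty$, take $X=0$ and $r=\min(1,\sqrt z/\lambda)$.
\item If $z$ is real, $z/\lambda\to-\infty$ and $x_0\le R+2$, take $r=x_0$, $\kappa_1=(\lambda^2x_0)^{1/3}$ and $X=x_0+\xi_0/\kappa_1$. Here $\lambda x_0^2\to\infty$, and so $\kappa_1x_0\to\infty$.
\end{enumerate}
Fix $\nu'\in(|\nu|,2)$. In each case $\eps|W|(\Re q)^{-1/2}\le\nu'/x$ for $Cr\le x\le1/C$, with $C$ a large constant. The rest of $[X,R]$ contributes $O(1)$ to the integral defining $\mathcal A$. So $\mathcal A\lesssim(1+x/r)^{\nu'}$.

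Also $|\Psi|\lesssim|q''||q|^{-3/2}+|q'|^2|q|^{-5/2}\lesssim\lambda^{-1}(x+r)^{-3}$, except on $[X,2x_0]$ in case (3). On that interval, $\Re q\approx\kappa_1^3(x-x_0)$ and $|\Psi|\lesssim\kappa_1^{-3/2}(x-x_0)^{-5/2}$. Since $\nu'<2$, we find in the three cases that
\[
\mathcal I\lesssim\xi_0^{-2},\qquad\mathcal I=o(1),\qquad\mathcal I\lesssim\xi_0^{-3/2}+o(1).
\]

In case (2), the two outgoing solutions have logarithmic derivatives $\pm ik(0)(1+o(1))$ at $0$. There is therefore no mode.

In case (3), fix $\xi_0$, suppose that $\Phi(x)$ is a mode, and let $b=|\Phi(X)|^2+|\Phi(-X)|^2>0$. Multiply the equation by $\bar\Phi$ and integrate over $[-X,X]$. As $|\Im q|\lesssim\lambda=o(\kappa_1^2)$, \eqref{LG} gives
\[
\int_{-X}^X|\Phi'|^2-(\Re q)|\Phi|^2\lesssim\kappa_1b,\qquad\kappa_1b\lesssim\eps\int_{-X}^X|W||\Phi|^2.
\]
For $x_0-1/\kappa_1\le|x|\le X$ we have $|q|\lesssim\kappa_1^2$, and so $|\Phi|^2\lesssim b$ by Gronwall's inequality. For smaller $|x|$ we have $-\Re q\gtrsim\kappa_1^2$. The first inequality thus gives $\int_{-X}^X|\Phi|^2\lesssim b/\kappa_1$. The second then gives $\kappa_1^2\lesssim\lambda$, which contradicts $\lambda x_0^2\to\infty$.

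In case (1), put $x=\xi\lambda^{-1/2}$ and suppose that $z/\lambda+i\nu\to\zeta$. Any limit of normalised outgoing solutions satisfies
\[
Y''+(\xi^2+\zeta)Y=0,\qquad Y'/Y=i\xi(1+O(\xi^{-2}))\ \text{ as }\xi\to\infty.
\]
This equation has solutions $Y_\pm\sim e^{\pm i\xi^2/2}\xi^{(-1\pm i\zeta)/2}$, with $Y_\pm'/Y_\pm=\pm i\xi(1+O(\xi^{-2}))$. Since $|Y_-/Y_+|\approx\xi^{\Im\zeta}$ and $\Im\zeta>-2$, the limit is a multiple of $Y_+$. That is, it is a multiple of the parabolic cylinder function $D_\alpha(\sqrt2e^{-i\pi/4}\xi)$, with $\alpha=(i\zeta-1)/2$. The Wronskian of this function and its reflection is a nonzero constant times $1/\Gamma(-\alpha)$. It vanishes exactly at $\zeta=-i,-3i,\dots$, and these zeros are simple.

Now suppose $|\nu|\le1-\delta$ and $z$ is real. Case (1) has no modes, since $\Im\zeta=\nu>-1$. The only range left is $x_0\ge R+2$, where $\|T\|\lesssim\eps\lambda^{-2}\to0$ by \eqref{low}. Negative $\tau$ is covered by conjugation. So, for large $\lambda$, there are no real modes whenever $\eps|W(0)|\le(1-\delta)\lambda$.

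On the harmonic $\lambda$, the regularised determinant $\det_2(1-T(\tau))$ is holomorphic for $\Im\tau>0$, is continuous up to the real axis, and tends to $1$ at infinity. It has no real zeros in this range of $\eps$, and it equals $1$ when $\eps=0$. By the argument principle, it has no zeros with $\Im\tau>0$. This proves the first half of Theorem \ref{second}(a).

For the second half, assume as before that $W(0)<0$. Consecutive admissible values of $\lambda$ differ by at most $2$, and the smallest is $\sqrt N$. If $\eps|W(0)|\ge(1+\delta)\sqrt N$ and $N\to\infty$, we can therefore choose a harmonic for which $\nu=-1-\delta$. The zero $\zeta=-i$ then corresponds to $z/\lambda=i\delta$. Normalise the two outgoing solutions to equal $1$ at $\xi=\pm\xi_0$. They are holomorphic in $z/\lambda$ near $i\delta$ and converge uniformly there. Hurwitz's theorem gives a growing mode for large $N$.

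\subsection{The optimal loss}

We return to the notation of Section 4, and claim that
\begin{equation}\label{quant}
\begin{gathered}
\sup_{0<r\le1}\int_r^{2r}|\varphi|^2\lesssim\frac\tau{(\tau+\lambda)^2},\qquad\int_0^R|\varphi|^2\lesssim\frac{\tau\log(2+\tau)}{(\tau+\lambda)^2},\\
\|1_KG1_K\|\lesssim\frac{\log(2+\tau)}{\tau+\lambda}.
\end{gathered}
\end{equation}
For $x_0\ge R+2$, this follows from \eqref{low}. For $\tau\ge2\lambda$, Lemma \ref{wkb} gives $\psi^2\lesssim1/\tau$, which suffices.

In the remaining range, $\tau\approx\lambda$. On bounded sets we have $s\approx x$, $v'\approx x$ and $q_0\approx\lambda^2(x^2-x_0^2)$. By \eqref{kappa}, $B\lesssim\kappa^{-1}\lesssim\lambda^{-1/2}$. Since $q_0\le\kappa^2$ on $[x_0,x_1]$, it follows that
\[
\psi^2\lesssim\min\left(\lambda^{-1/2},\ \lambda^{-1}(x^2-x_0^2)^{-1/2}\right)\qquad(x_0<x\le R).
\]
Take $r=\lambda^{-1/2}$. On $[0,x_0-r]$ we have $|q|\gtrsim\lambda$, so $\|G_0\|\lesssim1/\lambda$ by \eqref{G0}. Also, by convexity,
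\[
\int_0^{x_0-r}|q|h^2\le(hh')(x_0-r)\le1/r\qquad\text{if }x_0>r.
\]
Hence $\int_0^{x_0}h^2\lesssim\lambda^{-1/2}$ and $\int_0^{x_0}\psi^2\lesssim1/\lambda$. Integrating the bounds for $\psi^2$ proves \eqref{quant}.

By \eqref{kato} and a dyadic sum, free waves satisfy \eqref{dini} under the stated condition on $\rho$. They also satisfy the bound on the first term in \eqref{log}.

For the converse, take $\tau=\lambda$, so that $x_1\approx\lambda^{-1/2}$. The Dirichlet and Neumann versions of $\varphi$ satisfy $j=j(0)j'(0)(\varphi_D-\varphi_N)$, and $|j(0)j'(0)|\lesssim1$ by \eqref{wkb2}. Thus, by \eqref{wkb1},
\[
|\varphi_D|^2+|\varphi_N|^2\gtrsim|j|^2\gtrsim(\lambda x)^{-1}\qquad(x_1\le x\le1).
\]
Insert this in \eqref{kato}, using continuity in $\tau$, and let $\lambda\to\infty$. This proves both optimality statements for free waves.

Finally, suppose there are no modes, and let $u_0$ be the free wave with the same data as $u$. For $t\ge0$ we have $u-u_0=\cG F$, where $F=1_{t>0}\,i\eps Wu$. Multiplication by $1_{t>0}$ is bounded on $H_t^{1/4}$, so $\|F\|^2_{H_t^{1/4}}\lesssim E(0)$ by \eqref{half}. The last bound in \eqref{quant}, Plancherel's theorem and time reversal now give
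\[
\int_{\R\times K}|\partial_t(u-u_0)|^2+|\nabla_\omega(u-u_0)|^2\lesssim E(0).
\]
There is no loss in this estimate. So \eqref{dini}, the first term of \eqref{log}, and their optimality all transfer from $u_0$ to $u$.

It remains to bound the second term of \eqref{log}. For $|x|\ge1$, it is controlled by \eqref{mor}. For $|x|<1$, use
\[
2|u||\partial_tu|\le|x|^{1/2}|\partial_tu|^2+|x|^{-1/2}|u|^2.
\]
The first summand is controlled by \eqref{dini}, and the second by \eqref{mor} and Sobolev embedding in $x$. This completes the proof of Theorem \ref{second}.

\begin{remark}
For $V=1-e^{-\gamma/x^2}$ and any $W$, Theorem \ref{main}(a) shows that the estimates survive infinitely degenerate trapping when $\eps$ is small. For $V=1-e^{-x^{-2}-x^{-4}}$ and continuous $W=W(x)$ with $W(0)\neq0$, Theorem \ref{main}(b) shows that they fail for every $\eps>0$ and every $N$. The two profiles have the same trapped set.
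\end{remark}

\end{document}
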